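\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\Dom}{\textnormal{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Computing zone diagrams]{Zone diagrams in the plane can be computed in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zone diagram is a variant of a Voronoi diagram which is defined only implicitly, as a fixed point of the Dom mapping. T. Asano, J. Matou\v{s}ek and T. Tokuyama proved that finitely many points in the Euclidean plane have a unique zone diagram, and left its efficient computation as a challenge. We show that it can be computed to within $\eps$ by a deterministic algorithm whose running time is polynomial in $\log(1/\eps)$ and in the bit length of the input. The proof is based on a linear bound on the number of critical levels of the diagram, which yields a polynomial bound on the number of iterations of Dom, and on a succinct parametrization of the iterates. We also prove that arbitrary positively separated sites in a closed and convex subset of a uniformly convex and uniformly smooth space, of any dimension, have a unique zone diagram, and that the iterates converge to it at a geometric rate. This answers two questions of E. Kopeck\'a, D. Reem and S. Reich.
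\end{abstract}
\maketitle

\section{Introduction}
In a Voronoi diagram each site receives the points which are at least as close to it as to the other sites. In a zone diagram it receives the points which are at least as close to it as to the other \emph{regions}. The regions are therefore the unknowns of an equation, $Z=\Dom(Z)$, and three questions arise: does the equation have a solution, is the solution unique, and can it be computed?

These are the three questions in the title of the paper \cite{AMTn} in which T. Asano, J. Matou\v{s}ek and T. Tokuyama introduced zone diagrams. They answered the first two for point sites in the Euclidean plane, and their answers have since been extended considerably. D. Reem and S. Reich \cite{RR} obtained existence for two sites in any metric space. E. Kopeck\'a, D. Reem and S. Reich \cite{KRR} obtained it for finitely many compact sites, subject to a mild condition, in a compact and convex subset of a uniformly convex space. A. Kawamura, J. Matou\v{s}ek and T. Tokuyama \cite{KMT} obtained existence and uniqueness in finite dimensional spaces with a smooth and strictly convex norm.

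Much less is known about the third question. For two point sites the boundaries of the regions are the distance trisector curves, and these can be evaluated in time polynomial in the number of required digits \cite{AMT2}. For more sites, the method proposed in \cite{AMTn} is to iterate $\Dom$. It was shown there that the iterates converge, and D. Reem \cite{Reem} proved convergence to double zone diagrams in a large class of proper geodesic spaces. These results give no rate; see also the remarks in \cite{IKMRT} on the related problem of $k$-sectors. As far as we know, neither a bound on the number of iterations nor an algorithm with guaranteed accuracy and running time has been published for $n$ point sites.

Our main result, Theorem \ref{thm:main}, answers the third question in its original setting. \emph{Given $n$ rational sites in the Euclidean plane, the distance from a rational point to any region of their zone diagram can be computed to within $\eps$ in time polynomial in $\log(1/\eps)$ and in the bit length of the input.} No general position is assumed, and the ratios between the distances of the sites may be exponentially large. On the way we prove that $O(n^2\log\rho+n\log(1/\eps))$ iterations of $\Dom$ determine the diagram to within $\eps$ up to distance $\rho$ from the sites, the unit of length being the least distance between two sites (Theorem \ref{thm:plane}).

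We also consider general sites in infinite dimensional spaces. It was asked in \cite[Section 8]{KRR} whether uniform convexity together with uniform smoothness implies uniqueness, and whether one can estimate the error made in replacing the sites by finite subsets. Theorem \ref{thm:banach} and Corollary \ref{cor:stable} give positive answers in such spaces. Theorem \ref{thm:banach} also yields existence without any compactness, and a geometric rate of convergence which depends neither on the number of sites nor on the dimension.

The closest earlier argument is the uniqueness proof in \cite{KMT}. From it we take the idea of passing from a boundary point to the nearest point of another region while watching the distance to the sites decrease. Case 4 in the proof of Theorem \ref{thm:banach} is a form of the cone argument given there. The description of dominance regions by rays is taken from \cite{KRR,Reem}, and the picture of regions growing outward from their sites goes back to \cite{AMTn}. The main new ingredients are the critical levels, the weighted error estimates, and the representation of the iterates.

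Section \ref{sec:def} fixes the notation, Section \ref{sec:outline} explains the strategy, and Section \ref{sec:tools} contains two lemmata. The main result is proved in Sections \ref{sec:critical}--\ref{sec:main}. Section \ref{sec:banach}, which is independent of Sections \ref{sec:outline}--\ref{sec:main}, treats normed spaces. Section \ref{sec:end} lists open problems.

\section{Definitions and Notation}\label{sec:def}
Let $X$ be a closed and convex subset of a real normed space. We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls, $[x,y]$ for a line segment, $d$ for the usual distance between points or sets, and $d_H$ for the Hausdorff distance. The letters $u$ and $v$ denote unit vectors. Inclusions between tuples are understood componentwise.

\begin{defin}
For nonempty $P,A\subseteq X$ put $\dom(P,A)=\{x\in X: d(x,P)\le d(x,A)\}$. Let $(P_i)_{i\in K}$ be at least two nonempty subsets of $X$, called the sites. For a tuple $R=(R_i)_{i\in K}$ with $P_i\subseteq R_i\subseteq X$ put
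\[
\Dom(R)_i=\dom\Big(P_i,\bigcup_{j\ne i}R_j\Big).
\]
A zone diagram is a tuple $Z$ such that $Z=\Dom(Z)$.
\end{defin}

We only consider positively separated sites, and we rescale so that
\begin{equation}\label{eq:sep}
d(P_i,P_j)\ge 8\qquad (i\ne j).
\end{equation}
The inner and outer iterates are $I^0=(P_i)_{i\in K}$, $O^m=\Dom(I^m)$ and $I^{m+1}=\Dom(O^m)$. Since $\Dom$ reverses inclusions,
\[
I^m\subseteq I^{m+1}\subseteq O^{m+1}\subseteq O^m,
\]
and every zone diagram lies between $I^m$ and $O^m$. Every tuple $\Dom(R)$ is contained in the Voronoi diagram $O^0$, and \eqref{eq:sep} gives $d(P_i,O^0_j)\ge4$ for $i\ne j$. Hence, if $R\subseteq O^0$, then $\Dom(R)_i$ contains all the points of $X$ within distance $2$ of $P_i$.

In Sections \ref{sec:outline}--\ref{sec:main}, $X$ is the Euclidean plane, the sites are $n\ge2$ points $p_1,\dots,p_n$, and $Z$ is their unique zone diagram (see \cite{AMTn}, or Theorem \ref{thm:banach}). Here $\dom(p,A)$ is an intersection of half-planes. Thus the regions $Z_i$ are closed and convex, and $\cB(p_i,2)\subseteq Z_i$. They are pairwise disjoint because
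\begin{equation}\label{eq:S}
|x-y|\ge |x-p_i|\qquad (x\in Z_i,\ y\in Z_j,\ i\ne j).
\end{equation}

\begin{defin}
The level of a point $x\in Z_i$ is $|x-p_i|$. The radial function of a closed and convex set $R_i\ni p_i$ is $T^R_i(u)=\sup\{t\ge0:p_i+tu\in R_i\}$. We write $T_i$ for $T^Z_i$.
\end{defin}

\section{Outline of the proof of the main result}\label{sec:outline}
There are two difficulties. The first is to bound the number of iterations. A single step of $\Dom$ may enlarge a radial error, and the rate given by Theorem \ref{thm:banach} deteriorates with the ratio of the distances involved, which can be exponential in the input length.

We therefore follow the flow of information. A boundary point of level $t$ is held in place by a point of another region, whose level $s$ is at most $t$. We show that $t-s$ is at least a fixed fraction of the distance from $t$ to a set of $O(n)$ \emph{critical levels}. Consequently, the level up to which the iterates are accurate recedes geometrically from one critical level, approaches the next one geometrically, and crosses it at the cost of a tiny error $\eps'$. In this way it passes all the critical levels in $O(n\log(\rho/\eps'))$ steps. If errors at level $t$ are measured in units of $t^{k+2}$, then a step enlarges them by a factor of only $e^{1/k}$. For a suitable $k$ of order $n$ the total enlargement is much smaller than $1/\eps'$.

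The second difficulty is to perform polynomially many iterations with polynomially many correct digits. Polygons of this accuracy would have exponentially many vertices, while nesting one nearest point search per iteration would take exponential time. We use instead the fact that a boundary point of one iterate, together with its normal, determines a boundary point of the next iterate and its normal by an explicit formula. A new boundary is stored as a short list of references to arcs of the old boundaries, joined by tiny chords. To evaluate it one follows a single chain of references, and no search is needed.

\section{Several technical tools}\label{sec:tools}
Fix a point $p$. For $y\ne p$ put $h(u,y)=2\ip{u}{y-p}/|y-p|^2$. Then
\begin{equation}\label{eq:h}
|p+tu-y|^2-t^2=|y-p|^2\,(1-t\,h(u,y)).
\end{equation}
Hence $p+tu\in\dom(p,A)$ if and only if $t\,h(u,y)\le1$ for all $y\in A$. The classical formula for distances under an inversion,
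\begin{equation}\label{eq:inv}
\left|\frac{2(y-p)}{|y-p|^2}-\frac{2(y'-p)}{|y'-p|^2}\right|=\frac{2|y-y'|}{|y-p|\,|y'-p|},
\end{equation}
shows that its right-hand side is an upper bound for $|h(u,y)-h(u,y')|$.

\begin{lem}\label{lem:weight}
Let $k\ge1$, $\xi=1/(100k^2)$ and $s,t,\eta>0$, and suppose that $\delta:=\eta s^{k+2}\le\xi s$. If
\[
y\in\cB(p+tu,t),\qquad d(y,[p,p+tu])\ge s-\delta,\qquad |y-y'|\le\delta,
\]
then $|h(u,y)-h(u,y')|\le e^{2/(3k)}\eta\,t^k$.
\end{lem}
\begin{proof}
Put $s_0=d(y,[p,p+tu])$ and $\ell=|y-p|\ge s_0>0$. We claim that
\begin{equation}\label{eq:key}
2s_0^{k+2}\le e^{1/(2k)}\,t^k\ell^2.
\end{equation}
Decreasing $t$ to $1/h(u,y)$ does not decrease $s_0$, so we may assume that $|p+tu-y|=t$. Then $s_0\le t$, which settles the case $\ell^2\ge2t^2$. Otherwise write $\ell^2=2t^2(1-z)$ with $0<z<1$. Then $\ip{u}{y-p}=t(1-z)\in[0,t]$, so $s_0^2=\ell^2-t^2(1-z)^2=t^2(1-z^2)$. Therefore
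\[
\frac{2s_0^{k+2}}{t^k\ell^2}=(1+z)(1-z^2)^{k/2}\le e^{z-kz^2/2}\le e^{1/(2k)},
\]
which proves \eqref{eq:key}. Now $\ell\ge s_0\ge(1-\xi)s$, and hence $|y'-p|\ge\ell(1-2\xi)/(1-\xi)$. By \eqref{eq:inv} and \eqref{eq:key},
\[
|h(u,y)-h(u,y')|\le(1-\xi)^{-k-1}(1-2\xi)^{-1}e^{1/(2k)}\eta t^k .
\]
The product of the first two factors is at most $e^{8k\xi}\le e^{1/(6k)}$.
\end{proof}

Now let $C_1,\dots,C_r$ be pairwise disjoint closed and convex sets which do not contain $p$, and let $D=\dom(p,\bigcup_jC_j)$. For each $a\in\partial D$ there is $b\in\bigcup_jC_j$ with $|a-b|=|a-p|$. We call each such $b$ a \emph{contact point} of $a$, and the index $j$ with $b\in C_j$ a \emph{label} of $a$. The vector $b-p$ is an outer normal of $D$ at $a$. The open disc $B(a,|a-p|)$ misses $\bigcup_jC_j$ and contains the open segment $(p,b)$. In particular, different contact points lie in different directions from $p$.

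\begin{lem}\label{lem:DS}
List finitely many distinct points of $\partial D$ in their circular order around $p$, and choose a label for each. The resulting sequence consists of at most $2r-1$ runs of equal labels.
\end{lem}
\begin{proof}
A sequence in $r$ symbols with no subsequence $j,l,j,l$ ($j\ne l$) has at most $2r-1$ runs; this is the Davenport--Schinzel bound of order two \cite{SA}. Suppose that such a subsequence occurs, with contact points $b_1,b_3\in C_j$ and $b_2,b_4\in C_l$. Outer normals turn monotonically along the boundary of a convex set, and cyclically consecutive vectors $b_i-p$ have different directions. Thus the four directions are distinct and in circular order. The closed polygons $pb_1b_3$ and $pb_2b_4$ therefore cross at $p$. They have no other common point, because $[b_1,b_3]\subseteq C_j$, $[b_2,b_4]\subseteq C_l$, and the segments $[p,b_i)$ miss both sets. But two closed polygons cannot cross exactly once.
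\end{proof}

\section{The critical levels}\label{sec:critical}
We apply the above terminology to $D=Z_i$, $p=p_i$ and the sets $Z_j$, $j\ne i$. Call $j$ a \emph{neighbor} of $i$ if it is a label of some point of $\partial Z_i$. Call a point of $\partial Z_i$ a \emph{corner} if it has at least two labels. The set $\Sigma_0$ of \emph{critical levels} consists of the levels of all the corners of all the regions, and of the numbers $d(p_i,Z_j)/2$, where $j$ is a neighbor of $i$.

\begin{lem}\label{lem:count}
The set $\Sigma_0$ has at most $18n$ elements.
\end{lem}
\begin{proof}
Let $V_l$ be the set of points strictly closer to $Z_l$ than to every other region. The sets $V_l$ are open and disjoint. They are connected, since $V_l$ contains $Z_l$ and the segment from any of its points to the nearest point of $Z_l$.

Let $a\in\partial Z_i$ have a contact point $b\in Z_j$. Choose $c\in(a,b)$ with $d(c,Z_i)=|c-b|$. Since $\cB(c,|c-b|)\subseteq B(a,|a-b|)\cup\{b\}$, the point $c$ is equidistant from $Z_i$ and $Z_j$ and strictly farther from the other regions. The segments from $c$ to its nearest points in $Z_i$ and $Z_j$ lie, except for $c$, in $V_i$ and $V_j$. Different pairs $\{i,j\}$ give different points $c$. Hence the graph of neighbors is planar, and the numbers $r_i$ of neighbors satisfy $\sum_ir_i\le6n$.

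Given any finite circularly ordered list of corners of $Z_i$, we can choose their labels successively so that each differs from the previous one. By Lemma \ref{lem:DS}, $Z_i$ has fewer than $2r_i$ corners. Thus $|\Sigma_0|\le12n+6n$.
\end{proof}

\begin{prop}\label{prop:drop}
If $a\in\partial Z_i$ has level $t$, then each contact point of $a$ has level at most $t-d(t,\Sigma_0)/6$.
\end{prop}
\begin{proof}
Assume that $p_i=0$, and write $a=tu$. Let $b=a+tv\in Z_j$ be a contact point and put $x=d(t,\Sigma_0)$. By \eqref{eq:S} it suffices to find $a'\in Z_i$ with $|a'-b|\le t-x/6$. If $x=0$, take $a'=a$. Suppose that $x>0$.

Since $b$ is the point of $Z_j$ nearest to $a$, the half-plane $H=\{y:\ip{y-b}{v}\ge0\}$ contains $Z_j$. Put $f=\ip bv/2=t(1+\ip uv)/2$, which is positive because $b\ne0$. Then
\[
f=d(0,H)/2\le d(0,Z_j)/2\le|b|/2\le t.
\]
As $d(0,Z_j)/2$ is a critical level, we get $x\le E:=t-f$.

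The set $\dom(0,H)$ is bounded by the parabola with radial function $\Pi(w)=2f/(1+\ip wv)$. As the unit vector $w$ moves along the shorter arc from $u$ to $v$, $\Pi(w)$ decreases from $t$ to $f$. Let $u'$ be the point of this arc where $\Pi(u')=t-x/2$, and put $a'=\Pi(u')u'$.

We claim that $a'\in Z_i$. The functions $h_l(w)=\sup_{y\in Z_l}h(w,y)$, $l\ne i$, are continuous. Let $w$ lie between $u$ and $u'$. Since $Z_j\subseteq H$, we have $h_j(w)\le1/\Pi(w)$. Since $b=t(u+v)$ bisects the angle between $u$ and $v$, we have $h_j(w)\ge h(w,b)\ge h(u,b)=1/t$. Thus
\begin{equation}\label{eq:window}
t-x/2\le\Pi(w)\le1/h_j(w)\le t.
\end{equation}
At $w=u$ the function $h_j$ is a largest one among the $h_l$. If this failed at $u'$, then at some intermediate $w$ the maximum would be attained both by $h_j$ and by another $h_l$. The point $w/h_j(w)$ would be a corner of $Z_i$, and by \eqref{eq:window} its level would be within $x/2$ of $t$. This contradicts the definition of $x$. Hence $T_i(u')=1/h_j(u')\ge\Pi(u')$, as claimed.

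A point $y$ of the parabola is at distance $|y|$ from $\partial H$ and at distance $2\sqrt{f(|y|-f)}$ from the axis $\R v$. The points $a$ and $a'$ are on the same side of the axis, and $b$ is the projection of $a$ on $\partial H$. Therefore
\[
|a'-b|^2=(t-x/2)^2+4f\big(\sqrt E-\sqrt{E-x/2}\big)^2.
\]
Since $E\ge x$, the last square is at most $(x/2)/(1+\sqrt2)^2\le x/10$. Using $x\le t$ and $f\le t$, we obtain
\[
|a'-b|^2\le t^2-\tfrac34tx+\tfrac25tx\le(t-x/6)^2. \qedhere
\]
\end{proof}

\section{The number of iterations}\label{sec:iter}
Fix $\rho\ge2$ and closed and convex sets $Y_i\supseteq\cB(p_i,2\rho)$. Define
\[
\Dom_Y(R)_i=\Dom(R)_i\cap Y_i.
\]
The choice $Y_i=\R^2$ gives $\Dom$ itself; bounded sets $Y_i$ will be used by the algorithm. Put $\Sigma=\Sigma_0\cup\{1,\rho\}$. Proposition \ref{prop:drop} remains true with $\Sigma$ in place of $\Sigma_0$. Put also $k=2800n$ and $\xi=1/(100k^2)$.

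\begin{defin}
Let $R$ be a tuple of closed and convex sets with $p_i\in R_i$. It is $(\lambda,\eta)$-large if $T_i^R(u)\ge t-\eta t^{k+2}$ whenever $0\le t\le\min\{T_i(u),\lambda\}$. It is $(\lambda,\eta)$-small if $T^R_i(u)\le t+\eta t^{k+2}$ whenever $t=T_i(u)\le\lambda$.
\end{defin}

\begin{lem}\label{lem:step}
Let $1\le\lambda\le\rho$, $0<\eps'\le1$ and $\eta\ge0$. Put
\[
\Delta=\frac{d(\lambda,\Sigma)+6\eps'}{7},\qquad\eta'=e^{1/k}(\eta+\eps'),\qquad\eta''=e^{1/k}\eta',
\]
and assume that $\eta''(2\rho)^{k+1}\le\xi$. If $L$ is $(\lambda,\eta)$-large, then $U=\Dom_Y(L)$ is $(\lambda+\Delta,\eta')$-small and $\Dom_Y(U)$ is $(\lambda+\Delta/2,\eta'')$-large.
\end{lem}
\begin{proof}
Note that $\lambda+\Delta\le2\rho$ because $\rho\in\Sigma$. The function $h$ below refers to $p=p_i$.

Let $t=T_i(u)\le\lambda+\Delta$ and $a=p_i+tu$. Let $b\in Z_j$ be a contact point of $a$ and let $s$ be its level. Since $b\in\partial Z_j$, we have $s\ge2$. The function $t\mapsto t-d(t,\Sigma)/6$ is increasing, so Proposition \ref{prop:drop} gives
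\[
s\le\lambda+\Delta-\frac{d(\lambda,\Sigma)-\Delta}{6}=\lambda+\eps'.
\]
Since $L$ is large, there is $b'\in L_j$ with $|b-b'|\le\eps'+\eta s^{k+2}\le(\eta+\eps')s^{k+2}$. By \eqref{eq:S}, $d(b,[p_i,a])\ge s$. As $h(u,b)=1/t$, Lemma \ref{lem:weight} yields
\[
h(u,b')\ge\frac{1-\zeta}{t},\qquad\text{where }\zeta=e^{2/(3k)}(\eta+\eps')t^{k+1}\le\xi.
\]
Hence $T^U_i(u)\le t+t\zeta/(1-\xi)\le t+\eta't^{k+2}$. This proves the first assertion.

Now let $0<t\le\min\{T_i(u),\lambda+\Delta/2\}$. Put $a=p_i+tu$, $t^-=t-\eta''t^{k+2}$ and $a^-=p_i+t^-u$. Clearly $a^-\in Y_i$. Suppose that $a^-\notin\Dom_Y(U)_i$, so that $|y-a^-|<t^-$ for some $y\in U_j$, $j\ne i$.

With $t_0=\min\{t,\lambda\}$ we have $T_i^L(u)\ge t_0-\eta t_0^{k+2}\ge t^--\Delta/2$, and so $d(a^-,L_i)\le\Delta/2$. Write $y=p_j+s^+v$. Since $y\in\dom(p_j,L_i)$,
\[
s^+\le d(y,L_i)<t^-+\Delta/2\le\lambda+\Delta.
\]
By \eqref{eq:S}, $y\notin Z_j$. Thus $s:=T_j(v)<s^+$, and by the first assertion the point $b=p_j+sv\in Z_j$ satisfies $|y-b|\le\delta:=\eta's^{k+2}$. Moreover, $y\in B(a,t)$, and $d(y,[p_i,a])\ge s-\delta$ by \eqref{eq:S}. Lemma \ref{lem:weight} gives
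\[
h(u,y)\le h(u,b)+\eta''t^k\le1/t+\eta''t^k\le1/t^-.
\]
By \eqref{eq:h} this contradicts $|y-a^-|<t^-$.
\end{proof}

\begin{thm}\label{thm:plane}
There is an absolute constant $c_0$ with the following property. Let $p_1,\dots,p_n\in\R^2$ satisfy \eqref{eq:sep}, and let $\rho\ge2$, $0<\eps\le1$ and $Y$ be as above. Let $R^0$ be any tuple with $p_i\in R^0_i$, and let $R^{m+1}=\Dom_Y(R^m)$. If
\[
m\ge c_0\big(n^2\log\rho+n\log(1/\eps)\big),
\]
then $\big|\min\{T_i^{R^m}(u),\rho\}-\min\{T_i(u),\rho\}\big|\le\eps$ for all $i$ and $u$.
\end{thm}
\begin{proof}
Put
\[
\eps'=\Big(\frac{\eps\xi}{k(2\rho)^{k+3}}\Big)^4,\qquad\Theta=\ln\frac{\rho}{\eps'}=O\big(n\log\rho+\log(1/\eps)\big).
\]
Starting from $\lambda_0=1$ and $\eta_0=0$, define
\[
\lambda_{r+1}=\lambda_r+\frac{d(\lambda_r,\Sigma)+6\eps'}{14},\qquad\eta_{r+1}=e^{2/k}(\eta_r+\eps').
\]
Let $M$ be the first index with $\lambda_M\ge\rho$.

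Let $\sigma<\sigma'$ be consecutive points of $\Sigma\cap[1,\rho]$. While $\lambda_r$ is in the first half of $[\sigma,\sigma')$, each step multiplies $\lambda_r-\sigma+6\eps'$ by $15/14$. While it is in the second half, each step multiplies $\sigma'-\lambda_r+6\eps'$ by $13/14$. Both quantities lie in $[6\eps',\rho+6\eps']$, so at most $2+30\Theta\le32\Theta$ of the $\lambda_r$ belong to $[\sigma,\sigma')$. By Lemma \ref{lem:count} there are at most $19n$ such intervals. Hence $M\le700n\Theta=k\Theta/4$, and
\[
\eta_M\le M\eps'e^{2M/k}\le k\eps'e^{3\Theta/4}=k\rho^{3/4}(\eps')^{1/4}\le\frac{\eps\xi}{(2\rho)^{k+2}}.
\]
Thus Lemma \ref{lem:step} applies at each of the $M$ steps.

For every $m\ge2$ we have $\cB(p_i,2)\subseteq R^m_i$, so $R^m$ is $(1,0)$-large. It follows that $R^{m+2M-1}$ is $(\rho,\eta_M)$-small and $R^{m+2M}$ is $(\rho,\eta_M)$-large. So every $R^m$ with $m\ge2M+2$ has both properties. Since $\eta_M\rho^{k+2}\le\eps$, the theorem follows.
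\end{proof}

\section{Computing one iteration}\label{sec:compute}
In this section the sites are integer points in $\cB(0,w/10)$ which satisfy \eqref{eq:sep}, and $w\ge80$ is an integer. Put $W=3w$ and $\rho=w/5$. We fix an integer $m\ge4$, the resolution, and put $Q=m+\lceil\log_2(nW)\rceil$. All the implied constants are absolute. We use freely the fact that square roots, trigonometric functions and their inverses can be approximated in time polynomial in the number of digits \cite{Brent}.

To keep the regions bounded, let $p_{n+1},\dots,p_{n+4}$ be the points $(\pm w,0)$ and $(0,\pm w)$, and let $C_j=\cB(p_j,1)$ for $j>n$. These four discs never change. Put $Y_i=\dom(p_i,\bigcup_{j>n}C_j)$. Then $\cB(p_i,2\rho)\subseteq Y_i\subseteq\cB(0,w)$. For the second inclusion, given $y\in Y_i$, choose $j>n$ with $\ip y{p_j}\ge w|y|/\sqrt2$ and use $2\ip y{p_j-p_i}\le w^2$.

Call a tuple $C=(C_1,\dots,C_n)$ of compact and convex sets \emph{admissible} if
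\[
\cB(p_i,1)\subseteq C_i\subseteq Y_i\cap\dom\Big(p_i,\bigcup_{j\le n,\ j\ne i}\cB(p_j,1)\Big)\qquad(i\le n).
\]
In this case $d(p_i,C_j)\ge4$ for $i\le n$ and $j\ne i$, and the union of the $n+4$ sets has diameter at most $W$. These sets are at mutual distances at least $1$. Indeed, for $x\in C_i$, $y\in C_j$ and distinct $i,j\le n$, add the inequalities $|x-p_i|\le|x-p_j|-1$ and $|y-p_j|\le|y-p_i|-1$; the case of the fixed discs is clear. The tuple $\Dom_Y(C)$ is again admissible, and its $i$-th component is
\[
D_i=\dom\Big(p_i,\bigcup_{j\le n+4,\ j\ne i}C_j\Big)\supseteq\cB(p_i,2).
\]

Let $N(C_j)$ be the closed curve of all pairs $(b,\nu)$, where $b\in\partial C_j$ and $\nu$ is an outer unit normal at $b$. Along this curve the angle $\alpha$ of $b-p_j$ and the angle $\varphi$ of $\nu$ are both nondecreasing. We regard them as real-valued, with $|\alpha-\varphi|<\pi/2$. The point $b$ is an $O(W^2)$-Lipschitz function of $\alpha$.

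\begin{defin}
A tracing of $C_j$ with $S$ pieces is a continuous $S$-periodic map $\gamma_j:\R\to N(C_j)$ which goes once counterclockwise around $N(C_j)$ in each period, possibly with pauses, and for which $\alpha$ increases by at most $\pi/2$ on each piece $[s,s+1]$, $s\in\mathbb Z$.
\end{defin}

The last condition allows us to compute the real values $\alpha(\tau)$ and $\varphi(\tau)$ from approximate values of $\gamma_j$, by adding up the increments of $\alpha$ over the pieces. A unit disc has a tracing with four pieces: interpolate $\nu$ linearly between consecutive coordinate directions, normalize, and put $b=p_j+\nu$.

For the rest of the section, $C$ is admissible and each of the $n+4$ sets has a $2^\lambda$-Lipschitz tracing with $O(nm)$ pieces. We call a computation \emph{efficient} if it takes time polynomial in $n$, $Q$, $\lambda$ and the number $L$ of required digits, given an oracle for approximate values of the tracings at rational parameters.

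\begin{lem}\label{lem:query}
The following can be done efficiently.
\begin{enumerate}
\item[(a)] Given $y\in\cB(0,3W)$, approximate $d(y,C_j)$. If this distance is at least $1$, approximate also the nearest point $b\in C_j$ and $\nu=(y-b)/|y-b|$.
\item[(b)] Given $(b,\nu)\in N(C_j)$ by approximations, and a real value $\varphi^*$ of the angle of $\nu$, find a dyadic $\tau$ with $\lambda+L+O(Q)$ digits after the point such that $|\gamma_j(\tau)-(b,\nu)|\le2^{-L}$ and $|\varphi(\tau)-\varphi^*|\le2^{-L}$.
\end{enumerate}
\end{lem}
\begin{proof}
The functions $\alpha(\tau)$ and $\varphi(\tau)$ are nondecreasing and $2^\lambda$-Lipschitz. In each bisection below we stop as soon as the computed value is within the tolerance, so approximate comparisons suffice.

For (b), bisect until $\alpha+\varphi$ is within $2^{-L-O(Q)}$ of its target value. By monotonicity along $N(C_j)$, each of $\alpha$ and $\varphi$ is then at least as close to its own target.

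For (a), bisection on $\varphi$ gives a boundary point whose normal is close to any prescribed direction. Hence we can approximate the support function $H(z)=\max_{x\in C_j}\ip xz$. Now
\[
d(y,C_j)=\max_{|z|\le1}\big(\ip yz-H(z)\big).
\]
This concave and $O(W)$-Lipschitz function of two variables can be maximized by two nested ternary searches. Finally, $\ip yz-H(z)\le d(y,C_j)\ip\nu z$. So if $d(y,C_j)\ge1$, then a point $z$ of the unit disc which is optimal up to $\zeta$ satisfies $|z-\nu|^2\le2\zeta$. This gives $\nu$, and $b=y-d(y,C_j)\nu$.
\end{proof}

Fix $i\le n$ and write $p=p_i$, $D=D_i$. Say that $(b,\nu)\in N(C_j)$ \emph{faces} $p$ if $\ip{p-b}\nu>0$. For such a pair define
\begin{equation}\label{eq:Phi}
\Phi(b,\nu)=\Big(b+\frac{|p-b|^2}{2\ip{p-b}{\nu}}\,\nu,\ \frac{b-p}{|b-p|}\Big).
\end{equation}
The first component is the point $a$ of the normal ray for which $|a-p|=|a-b|=d(a,C_j)$. It defines a homeomorphism from the set of facing pairs onto the bisector $\Gamma_j=\{a:|a-p|=d(a,C_j)\}$, whose inverse is given by the nearest point map. If $a\in\partial D$, then the second component is an outer normal of $D$ at $a$, and $\ip{p-b}{\nu}\ge8/W$.

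The normals of the facing pairs generate the open convex cone $\{z:\ip pz>H(z)\}$, and they make acute angles with $p-p_j$. Thus the facing pairs form an open arc. Fix a real value of the angle of $p-p_j$. The parameters $\tau$ for which $\gamma_j(\tau)$ faces $p$ and $\varphi(\tau)$ is within $\pi/2$ of this value form an interval $J_j$.

A \emph{sample} is a pair $(j,\tau)$, with $\tau\in J_j$ dyadic, such that the first component $a$ of $\Phi(\gamma_j(\tau))$ lies on $\partial D$ and has $j$ as its only label. Note that a sample specifies $a$ exactly. We identify it with $a$.

\begin{lem}\label{lem:sample}
Given an angle $\omega$, one can efficiently find a sample $(j,\tau)$, with $\tau$ of length $\lambda+O(Q)$, whose polar angle about $p$ is within $2^{-m}$ of $\omega$.
\end{lem}
\begin{proof}
Regard $h_j(u)=\max_{y\in C_j}h(u,y)$ as a function of the angle of $u$. It is $\frac12$-Lipschitz, and $\max_jh_j\ge1/W$ because this maximum is the reciprocal of the radial function of $D$. We can approximate $\max\{h_j,1/(2W)\}$ by bisection on the sign of $d(p+tu,C_j)-t$ for $t\in[2,2W]$. Indeed, if this difference has absolute value at most $\zeta\le1$, then $|1-th_j(u)|\le W\zeta$ by \eqref{eq:h}.

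Next we show that near ties are rare. The function $h_j$ is the support function of the image of $C_j$ under $y\mapsto2(y-p)/|y-p|^2$. Where $h_j>0$, the maximizer $z_j$ in this image is unique, since it corresponds to the point of $C_j$ nearest to $p+u/h_j(u)$. So $h_j$ is $C^1$ there, with $h_j=\ip{z_j}u$ and $h_j'=\ip{z_j}{u^\perp}$. Where $h_j$ and $h_l$ are both positive and $j\ne l$, \eqref{eq:inv} shows that the $1$-Lipschitz function $g=h_j-h_l$ satisfies
\begin{equation}\label{eq:trans}
g^2+(g')^2=|z_j-z_l|^2\ge4/W^4.
\end{equation}

Take $(n+4)^2$ candidate angles, starting at $\omega$, with spacing $\Delta=2^{-m}/(2(n+4)^2W^2)$. They lie in a window of length at most $2^{-m}/(2W^2)$. Put $\eta=\Delta/(4W^2)$. Say that a pair $\{j,l\}$ spoils a candidate if both $h_j$ and $h_l$ are within $\eta$ of the maximum there. If so, then throughout the window $h_j$ and $h_l$ are positive and $|g|\le1/W^2$. By \eqref{eq:trans}, $|g'|\ge1/W^2$ on the window, and $g'$ has a constant sign. Hence $|g|\ge3\eta$ at all the other candidates. So each pair spoils at most one candidate, and some candidate is not spoiled.

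By computing with accuracy $\eta/8$ we therefore find a candidate $\omega'$ at which some $h_j$ exceeds all the others by at least $\eta/2$. Then $j$ is the only label at all the angles within $\eta/4$ of $\omega'$. Use Lemma \ref{lem:query}(a) to approximate the facing pair $(b,\nu)$ which corresponds to the point of $\partial D$ at the angle $\omega'$. Then use Lemma \ref{lem:query}(b) to find $\tau\in J_j$ with $|\gamma_j(\tau)-(b,\nu)|\le2^{-cQ}$. If the constant $c$ is large enough, then \eqref{eq:Phi} maps $\gamma_j(\tau)$ to a point of $\Gamma_j$ whose angle is within $\eta/4$ of $\omega'$. This point lies on $\partial D$, and $(j,\tau)$ is the required sample.
\end{proof}

Call a formula \emph{regular} if it uses a bounded number of arithmetic operations and square roots, its operands are bounded by $2^{O(Q)}$, and its divisors and radicands are at least $2^{-O(Q)}$. Such a formula enlarges small errors by a factor of at most $2^{O(Q)}$.

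\begin{prop}\label{prop:one}
One can efficiently construct a compact and convex set $C_i'$ with
\[
\cB(p_i,1)\subseteq C'_i\subseteq D_i,\qquad d_H(C_i',D_i)\le9W^22^{-m},
\]
and a $2^{\lambda+O(Q)}$-Lipschitz tracing of it with $O(nm)$ pieces. The tracing is specified by $O(nm)$ samples of length $\lambda+O(Q)$. On each piece it is given by a regular formula in the parameter and either
\begin{enumerate}
\item[(A)] a single value of one $\gamma_j$, at a point which is interpolated linearly between the parameters of two samples, or
\item[(B)] the values of the old tracings at no more than three fixed samples.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Subdivision.} We attach samples to some of the angles $2\pi s/2^m$, $s\in\mathbb Z$, by Lemma \ref{lem:sample}. They occur on $\partial D$ in the same order as these angles. Begin, in round $4$, with the sixteen intervals between consecutive multiples of $2\pi/16$. In each round $r\le m$, every current interval is accepted or rejected. If $r<m$, then the two halves of each rejected interval pass to round $r+1$. The arc of $\partial D$ between the two end samples of an interval subtends at $p$ an angle between $2^{-m}$ and $\pi/4$.

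Let the end samples be $(j,\tau)$ and $(j',\tau')$, with contact points $b$ and $b'$. The interval is accepted if it passes three successive tests:
\begin{enumerate}
\item[(i)] $j=j'$.
\item[(ii)] The angle $bpb'$ is acute. We use a numerical test which always accepts angles up to $\pi/3$ and never accepts angles of $\pi/2$ or more.
\item[(iii)] The triangle $pbb'$ contains no $p_l$ with $l\notin\{i,j\}$.
\end{enumerate}
The boundary of the triangle misses each $C_l$ with $l\notin\{i,j\}$, and $\cB(p_l,1)\subseteq C_l$. Hence (iii) can be decided from approximations of $b$ and $b'$.

\emph{Accepted intervals.} An outer normal of $D$ makes an acute angle with the radius vector from $p$. So along the arc the normal turns by less than $5\pi/4$, and by (ii) it turns by less than $\pi/2$. Any contact point $b''$ of a point of the arc thus lies in the sector spanned at $p$ by $b$ and $b'$. Since $[p,b'')$ misses $[b,b']\subseteq C_j$, the point $b''$ lies in the triangle. If $b''\in C_l$ with $l\ne j$, then the connected set $C_l$ lies inside the triangle, contrary to (iii).

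So $j$ is the only label on the arc. The arc is therefore the part of $\Gamma_j$ between the two samples. Together with its normals, it is traced monotonically by
\begin{equation}\label{eq:arc}
\theta\mapsto\Phi\big(\gamma_j((1-\theta)\tau+\theta\tau')\big),\qquad0\le\theta\le1.
\end{equation}

\emph{Rejected intervals.} In one round, at most $2(n+3)$ intervals fail (i), by Lemma \ref{lem:DS}. At most six fail (ii), since the normal turns by $2\pi$ in total. The triangles of the remaining intervals lie in sectors with disjoint interiors, so at most $n+3$ of them fail (iii). Hence only $O(nm)$ intervals are ever examined.

\emph{The new set.} Let $C_i'$ be obtained from $D$ by replacing the arc of each interval rejected in round $m$ by its chord. This set is convex. The chords have length at least $2^{-m}$, and their distance from $p$ is at least $2\cos(\pi/8)>1$. The radial function of $D$ is bounded by $W$ and is $(W^2/2)$-Lipschitz, so each replaced arc has length at most $9W^22^{-m}$. This proves the assertions about $C_i'$.

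The new tracing has one piece \eqref{eq:arc} for each accepted interval; these pieces are of type (A). It has one piece for each chord, along which the point moves linearly and the normal is constant. At each sample $a$ it has a piece along which the point stays at $a$, while the normal is the normalized linear interpolation of the incoming and outgoing normals. The last two kinds are of type (B). Both normals at $a$ have inner product at least $1$ with $a-p$, so their convex combinations have length at least $1/W$. Together with the bounds $\ip{p-b}\nu\ge8/W$ and $|p-b|\ge4$, and the bound on the chords, this shows that all the formulas are regular. Since $|\tau-\tau'|=O(nm)$ in \eqref{eq:arc}, the Lipschitz bound follows.
\end{proof}

\section{The main result}\label{sec:main}
\begin{thm}\label{thm:main}
There is a deterministic algorithm with the following property. Its input consists of distinct sites $p_1,\dots,p_n\in\mathbb Q^2$, a point $x\in\mathbb Q^2$, an index $i$, and $\eps=2^{-s}$ with $s\in\mathbb N$. It outputs a rational number within $\eps$ of $d(x,Z_i)$, where $Z$ is the zone diagram of the sites in the Euclidean plane. Its running time on a Turing machine is polynomial in $s$ and in the bit length of the input. Within the same bound one can decide whether $x\in Z_i$, provided that $d(x,\partial Z_i)\ge\eps$.
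\end{thm}
\begin{proof}
Multiply all the coordinates by eight times a common denominator. We are then in the setting of Section \ref{sec:compute}, with $x\in\cB(0,w/10)$ and with $\log w$ polynomial in the input length. It suffices to achieve accuracy $\eps$ after this enlargement.

Let $R^0$ be the tuple of unit discs around the sites, and let $R^{r+1}=\Dom_Y(R^r)$. By Theorem \ref{thm:plane} there is a polynomially bounded $N$ such that the radial functions of $R_i^N$ and $Z_i$, truncated at $\rho$, differ by at most $\eps/3$. The points of these two convex sets nearest to $x$ lie within $|x-p_i|\le\rho$ of $p_i$, because nearest point maps are nonexpansive. Hence
\[
|d(x,R^N_i)-d(x,Z_i)|\le\eps/3.
\]

Put $C^0=R^0$, and obtain $C^{r+1}$ from $C^r$ by applying Proposition \ref{prop:one} to each index. All the tuples $C^r$ and $R^r$ are admissible. Let $e_r=\max_jd_H(C_j^r,R_j^r)$. By \eqref{eq:inv}, the reciprocals of the radial functions of $\Dom_Y(C^r)_j$ and $\Dom_Y(R^r)_j$ differ by at most $e_r/8$. Therefore
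\[
e_{r+1}\le W^2e_r+9W^22^{-m},\qquad\text{and so}\qquad e_N\le9NW^{2N}2^{-m}.
\]
Choose the resolution $m=O(N\log W+s)$ so that $e_N\le\eps/3$. Then $Q$ is polynomially bounded. The output is an approximation of $d(x,C^N_i)$ to within $\eps/3$, obtained from Lemma \ref{lem:query}(a).

It remains to implement the oracle for the tracings. By Proposition \ref{prop:one}, the tracings of stage $r\le N$ are $2^{O(Q(r+1))}$-Lipschitz, and the samples which specify them have length $O(QN)$. There are $O(n^2mN)$ samples in all the stages together.

Suppose that a value of a tracing of stage $r$ is required to $L$ digits. Work with $L+O(QN)$ digits, and first tabulate the values at all the samples created so far, in increasing order of their stages. Each entry of the table, and finally the required value, is computed as follows. As long as the parameter lies in a piece of type (A), pass to the corresponding parameter of the preceding stage. This is done in exact rational arithmetic and adds $O(QN)$ bits each time. After at most $N$ steps we reach a unit disc, or a piece of type (B), whose data are already in the table. Then apply the regular formulas in the reverse order.

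Every value at one stage is obtained from values at the preceding stage by one regular formula. Rounding errors therefore grow by a factor of at most $2^{O(QN)}$ in total, and the working precision suffices. So the oracle runs in polynomial time and never calls the search procedures. The $nN$ applications of Proposition \ref{prop:one} thus take polynomial time.

For the last assertion, put $\zeta=\eps/(2W)$ and $x'=x+\zeta(x-p_i)$. If $x\in Z_i$ and $d(x,\partial Z_i)\ge\eps$, then $x'\in Z_i$. If $x\notin Z_i$, then the gauge of $Z_i$ about $p_i$ exceeds $1+\zeta$ at $x'$. This gauge is $\frac12$-Lipschitz because $\cB(p_i,2)\subseteq Z_i$, so $d(x',Z_i)\ge2\zeta$. The first assertion distinguishes between the two cases.
\end{proof}

\section{Uniformly convex and uniformly smooth spaces}\label{sec:banach}
We now return to the general setting of Section \ref{sec:def}, and assume that the norm is uniformly convex and uniformly smooth. For $z\ne0$ let $J(z)$ be the functional of norm one with $J(z)z=|z|$. Uniform smoothness means that $J$ is the Fr\'echet derivative of the norm and is uniformly continuous on $\{|z|\ge1\}$; see \cite[Appendix A]{BL}.

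\begin{lem}\label{lem:slope}
For each $\rho\ge2$ there is $c\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $|y-p|\ge4$ and $g(\tau)=|p+\tau u-y|-\tau$. Then $g$ is nonincreasing, and $g'(\tau)\le-c$ whenever $0\le\tau\le\rho+2$ and $|g(\tau)|\le1$.
\item[(b)] Let $p,x\in X$, $d(p,A)\ge4$ and $0\le\xi\le1$. If $|x-p|\le\min\{\rho+2,\,d(x,A)+\xi\}$, then $[p,x]$ contains a point of $\dom(p,A)$ within $\xi/c$ of $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The triangle inequality shows that $g$ is nonincreasing. If $|g(\tau)|\le1$, then $p+\tau u\ne y$. Let $z$ be the unit vector in the direction of $p+\tau u-y$. Then $p-y=\tau(z-u)+g(\tau)z$, so $|z-u|\ge3/(\rho+2)$. Since $g'(\tau)=J(z)u-1\le|z+u|-2$, uniform convexity gives (a).

In particular, for $0\le\tau\le\tau'\le\rho+2$,
\begin{equation}\label{eq:retreat}
g(\tau')\ge-1\quad\Longrightarrow\quad g(\tau)\ge\min\{1,\ g(\tau')+c(\tau'-\tau)\}.
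\end{equation}
For (b), take $p$ itself if $|x-p|\le\xi/c$. Otherwise apply \eqref{eq:retreat} to each $y\in A$, with $\tau'=|x-p|$ and $\tau=\tau'-\xi/c$.
\end{proof}

Taking almost nearest points $p\in P$ in (b), we see that $\bigcup_{p\in P}\dom(p,A)$ is dense in $\dom(P,A)$ whenever $d(P,A)\ge4$.

\begin{thm}\label{thm:banach}
Let $X$ be a closed and convex subset of a uniformly convex and uniformly smooth normed space. Every family, finite or infinite, of nonempty sites in $X$ which satisfies \eqref{eq:sep} has exactly one zone diagram. Moreover, for each $\rho_0>0$ there are $C>0$ and $q\in(0,1)$, depending only on $\rho_0$ and on the moduli of convexity and smoothness, such that
\begin{equation}\label{eq:rate}
d(x,I^m_i)\le Cq^m\qquad\text{whenever }x\in O^m_i\text{ and }d(x,P_i)\le\rho_0.
\end{equation}
\end{thm}
\begin{proof}
Put $\rho=\rho_0+2$, take $c$ from Lemma \ref{lem:slope}, and put $\mu=c/4$. Choose $\lambda\in(0,1/\rho]$ and then $\delta_0\in(0,\lambda\mu/8]$ so that, whenever $|z|\ge2$,
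\begin{align}
|z+\lambda z'|&\le|z|+\lambda J(z)z'+\lambda\mu/2&&\text{if }|z'|\le2\rho,\label{eq:sm1}\\
|J(z)-J(z')|&\le\mu/4&&\text{if }|z-z'|\le\delta_0.\label{eq:sm2}
\end{align}
Define $\theta>0$ by $e^{3\theta}=1+\mu/4$. Let $\Lambda$ be any number with
\[
\Lambda\ge\Lambda_0:=\max\{3\theta/\delta_0,\ 4(\theta+\ln(1/c))/(\lambda\mu)\}.
\]

A \emph{ray} of the site $P_i$ is a map $\alpha(\tau)=p+\tau u$, $\tau\ge0$, with $p\in P_i$. For $m\ge1$, the values of $\tau$ for which $\alpha(\tau)\in\dom(p,\bigcup_{j\ne i}O_j^{m-1})$ form a closed interval starting at $0$. Denote its other end by $t_m(\alpha)$. Define $t^+_m(\alpha)$ in the same way with $I^m$ in place of $O^{m-1}$. Then $t_m\le t_{m+1}\le t^+_{m+1}\le t_m^+$. Put
\[
G_m(\alpha)=\min\{t_m^+(\alpha)-t_m(\alpha),\ \delta_0\}\,e^{-\Lambda t_m(\alpha)},
\]
with $G_m(\alpha)=0$ if $t_m(\alpha)=\infty$. Let $G_m$ be the supremum over all the rays of all the sites. We claim that
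\begin{equation}\label{eq:contract}
G_{m+1}\le\max\{e^{-\theta}G_m,\ \delta_0e^{-\Lambda\rho}\}.
\end{equation}

Fix a ray $\alpha(\tau)=p+\tau u$ of $P_i$. Put $t=t_{m+1}(\alpha)$ and $A=\bigcup_{j\ne i}O^m_j$. We may assume that $t\le\rho$ and $t<t^+_{m+1}(\alpha)$. Then the ray continues in $X$ beyond $a=\alpha(t)$. Hence $d(a,A)=t$, and so $t\ge2$.

\emph{Case 1: $t-t_m(\alpha)\ge\theta/\Lambda$.} Then $G_{m+1}(\alpha)\le e^{-\theta}G_m(\alpha)$.

Assume from now on that $t-t_m(\alpha)<\theta/\Lambda$, and let $0<\xi\le\min\{\theta/\Lambda,\lambda\mu/8\}$. By density, there are a ray $\beta$ of some $P_j$, $j\ne i$, and a point $y=\beta(s^+)$ with $s^+\le t^+_m(\beta)$ and $t\le|y-a|\le t+\xi$. Put $s=\min\{s^+,t_m(\beta)\}$, $b=\beta(s)$ and $\delta=s^+-s$. Then
\begin{equation}\label{eq:pre}
\min\{\delta,\delta_0\}e^{-\Lambda s}\le G_m,\qquad s+\delta\le|y-\alpha(t_m(\alpha))|\le t+2\theta/\Lambda.
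\end{equation}
Here the bound on $s+\delta=s^+$ holds because $\alpha(t_m(\alpha))\in I^m_i$.

\emph{Case 2: $\delta\ge\delta_0$.} By \eqref{eq:pre}, $s\le t-\theta/\Lambda$. Thus $G_{m+1}(\alpha)\le\delta_0e^{-\Lambda t}\le e^{-\theta}G_m$.

In the remaining cases $\delta<\delta_0$. Put $w=\min\{t^+_{m+1}(\alpha)-t,\delta_0\}$, so that $G_{m+1}(\alpha)=we^{-\Lambda t}$. Put $g(\tau)=|\alpha(\tau)-y|-\tau$. Since $b\in I^m_j\subseteq I^{m+1}_j$, we have $|\alpha(t+w)-b|\ge t+w$. Hence
\begin{equation}\label{eq:g}
-\delta\le g(t+w)\le g(t)\le\xi.
\end{equation}
Let $\gamma=J(y-a)u$, so that $g'(t)=-1-\gamma$.

\emph{Case 3: $\gamma\ge\mu/2$.} By \eqref{eq:sm2}, $g'\le-1-\mu/4=-e^{3\theta}$ on $[t,t+w]$. Thus \eqref{eq:g} gives $w\le e^{-3\theta}(\delta+\xi)$, and \eqref{eq:pre} gives $G_{m+1}(\alpha)\le e^{-\theta}(G_m+\xi)$.

\emph{Case 4: $\gamma<\mu/2$.} Consider the point
\[
z=a+\lambda(p-a)+\lambda\mu(y-a).
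\]
It belongs to $X$ by convexity, and it is within $2\lambda\mu t=c\lambda t/2$ of $\alpha((1-\lambda)t)$. By \eqref{eq:retreat}, the distance from the latter point to $A$ is at least $(1-\lambda)t+c\lambda t$. Hence $|z-p|\le d(z,A)$, and $z\in I_i^{m+1}\subseteq O_i^{m-1}$. Since $s\le t_m(\beta)$, it follows that $s\le|b-z|\le\delta+|y-z|$. By \eqref{eq:sm1} and $t\ge2$,
\[
|y-z|\le|y-a|+\lambda\big(t\gamma-\mu|y-a|\big)+\lambda\mu/2\le t+\xi-\lambda\mu/2.
\]
Therefore $s\le t-\lambda\mu/4$. By \eqref{eq:g} and Lemma \ref{lem:slope}(a), $w\le(\delta+\xi)/c$. Consequently,
\[
G_{m+1}(\alpha)\le c^{-1}e^{-\Lambda\lambda\mu/4}(\delta+\xi)e^{-\Lambda s}\le e^{-\theta}(G_m+\xi).
\]

Since $\xi$ is arbitrarily small, \eqref{eq:contract} follows. As $G_1\le\delta_0$, we get $G_m\le\delta_0\max\{e^{-\theta(m-1)},e^{-\Lambda\rho}\}$ for every $\Lambda\ge\Lambda_0$. Given a large $m$, take $\Lambda=\theta(m-1)/\rho$. Every ray with $t_m(\alpha)\le\rho-1$ then satisfies
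\[
t_m^+(\alpha)-t_m(\alpha)\le\delta_0e^{-\theta(m-1)/\rho}.
\]
By Lemma \ref{lem:slope}(b), a point $x$ as in \eqref{eq:rate} is a limit of points $\alpha(\tau)$ on rays of $P_i$ with $\tau\le\min\{t_m^+(\alpha),\rho-1\}$. This proves \eqref{eq:rate} for large $m$. The other values of $m$ are covered by taking $C$ large, since $d(x,I_i^m)\le\rho_0$.

Finally, let $Z=\bigcap_mO^m$. By \eqref{eq:rate}, $Z$ is the closure of $\bigcup_mI^m$. Hence $\Dom(Z)=\bigcap_m\Dom(I^m)=Z$. Any zone diagram has closed components and lies between $I^m$ and $O^m$ for all $m$, so it equals $Z$.
\end{proof}

\begin{cor}\label{cor:stable}
Suppose in addition that $X$ is bounded. There are $C',\kappa>0$, depending only on the diameter of $X$ and on the moduli, with the following property. If $(P_i)$ and $(P_i')$ satisfy \eqref{eq:sep} and $d_H(P_i,P_i')\le\xi$ for all $i$, then their zone diagrams satisfy $d_H(Z_i,Z_i')\le C'\xi^\kappa$ for all $i$.
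\end{cor}
\begin{proof}
We may assume that $\xi>0$ is small. Take $\rho_0$ to be the diameter of $X$. Let $e_r$ be the supremum of the Hausdorff distances between corresponding components of the $r$-th iterates of the two $\Dom$ mappings, started at the sites. Then $e_0\le\xi$. Lemma \ref{lem:slope}(b) gives $e_{r+1}\le(\xi+e_r)/c$ as long as $\xi+e_r<1$. Thus $e_r\le(2/c)^r\xi$ as long as this bound is less than $1/2$. By \eqref{eq:rate},
\[
d_H(Z_i,Z_i')\le2Cq^m+(2/c)^{2m}\xi
\]
for the largest $m$ with $(2/c)^{2m}\le\xi^{-1/2}$, and the assertion follows.
\end{proof}

In particular, replacing compact sites by finite $\xi$-nets changes the zone diagram by $O(\xi^\kappa)$.

\section{Concluding remarks and open problems}\label{sec:end}
The term $\log(1/\eps)$ in Theorem \ref{thm:plane} cannot be removed: for two sites, the error along the segment joining them is exactly halved by each iteration. We do not know the true dependence on $n$, and we have made no attempt to lower the degree of the polynomial in Theorem \ref{thm:main}. Our algorithm also says nothing about exact membership for points which may lie on the boundary of a region.

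The plane is used in two essential ways: in counting the critical levels, and in describing a boundary by one parameter. It would be interesting to know whether zone diagrams of points in $\R^3$, or of polygons in the plane, can be computed in polynomial time, and whether the problem becomes hard when the dimension is part of the input.

Smoothness cannot be omitted from Theorem \ref{thm:banach}, in view of the non-uniqueness example in \cite{KMT}. We do not know whether Corollary \ref{cor:stable} holds with $\kappa=1$.

\end{document}
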